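\documentclass[aps,prl,10pt,twocolumn,floatfix]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{physics}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\paragraph}[1]{\addcontentsline{toc}{section}{#1}\emph{#1.}---}

\begin{document}

\title{Critical Lorentz boost for the loss of Spekkens' contextuality at arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Lorentz boost can remove Spekkens' contextuality from the entire spin state space of a massive particle, and we determine exactly how fast the boost must be. We let all states of a spin $s$ share one momentum wavefunction and discard the momentum in the moving frame. A wavefunction for which all spin states and all spin measurements admit a single non-contextual model exists if and only if the Lorentz factor exceeds $\gamma_s=(3+x_s)/(1-x_s)$, where $x_s$ is the largest zero of an explicit Jacobi polynomial. This gives $\gamma_{1/2}=3$, $\gamma_1=5$, and quadratic growth with $s$. Above the threshold, the effect occurs on an open set of wavefunctions for which both observers have the same operational equivalences. Spherically symmetric wavefunctions never produce this complete loss, although, contrary to an earlier claim, they can make the BB84 states non-contextual. As an application, we prove that the spin eigenstates along the boost axis can become completely indistinguishable exactly above the same threshold.
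\end{abstract}

\maketitle

\paragraph{Introduction}
Contextuality is one of the sharpest ways of saying that quantum theory has no classical explanation. It originates in the theorem of Kochen and Specker \cite{KS}, and it underlies quantum advantages in computation \cite{Howard} and in state discrimination \cite{Schmid}.

In the operational formulation of Spekkens \cite{Spekkens}, a hidden-variable model is non-contextual if it represents statistically indistinguishable procedures in the same way. For a set of states $\mathcal T$ on a finite-dimensional Hilbert space, probed with all measurements, this takes the following form \cite{Jokinen,CD}. The set is non-contextual if there are Hermitian operators $G_\lambda$ and states $\sigma_\lambda$ such that, for each $\tau\in\mathcal T$, the numbers $\Tr(\tau G_\lambda)$ form a probability distribution and
\begin{equation}\label{eq:def}
\Tr(\tau M_k)=\sum_\lambda \Tr(\tau G_\lambda)\Tr(\sigma_\lambda M_k)
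\end{equation}
for every positive operator valued measure (POVM) $\{M_k\}_k$. If no such model exists, the set is contextual.

A Lorentz boost rotates the spin of a massive particle by an angle that depends on its momentum. Spin entropy and spin entanglement therefore depend on the observer \cite{PST,GA}. Campos Delgado \cite{CD} showed that Spekkens' contextuality does too. In that example, the four BB84 states of a spin $1/2$ carry different momentum wavefunctions. An arbitrarily slow boost then makes the reduced spin states linearly independent, and hence non-contextual. This mechanism works by destroying the operational equivalence on which the proof of contextuality rests, and for spin $s$ it cannot apply to more than $(2s+1)^2$ states.

Later work has considered a wavefunction common to all spin states. Hance and Campos Delgado \cite{HCD} computed the resulting spin channel for any $s$. They found the noise levels at which particular tests, such as those of Peres-Mermin and Yu-Oh, stop detecting contextuality. The failure of a given test, however, does not provide a model for all states and measurements. For spin $1/2$, Churilov \cite{Churilov} characterized the channels produced by inversion-symmetric transverse momenta at a fixed Wigner angle, and noted that a one-parameter family of them is not entanglement breaking.

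Our main result decides, for every spin, when a boost can make the \emph{whole} spin theory non-contextual. A common wavefunction with this property exists if and only if the Lorentz factor $\gamma$ satisfies
\begin{equation}\label{eq:main}
\gamma>\gamma_s:=\frac{3+x_s}{1-x_s}.
\end{equation}
Here $x_s$ is the largest zero of the Legendre polynomial $P_{s+1/2}$ for half-integer $s$, and of the Jacobi polynomial $P^{(0,1)}_s$ for integer $s$. The wavefunction can be chosen so that the boost neither creates nor destroys any operational equivalence, and so that the effect survives small changes of the packet. We also obtain the exact threshold at bounded energy and for several particles.

The result has a counterpart in state discrimination. The $2s+1$ spin eigenstates along the boost axis are perfectly distinguishable at rest. We show that they can all look identical to the moving observer precisely when Eq.~\eqref{eq:main} holds.

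We begin by recalling how a boost acts on a spin $s$. We then give a measure-and-prepare form for one special channel and use it to prove Eq.~\eqref{eq:main}. Next we treat symmetric wavefunctions, where we correct a statement of Ref.~\cite{CD}. The last part concerns state discrimination and key distribution.

\paragraph{Relativistic spins}
Take a particle of mass $m$, energy $E$ and spin $s\geq1/2$. We use the canonical spin, as in Ref.~\cite{CD}, and write $\ket{a}$, $a=-s,\dots,s$, for the eigenstates of $S_z$. A boost along $z$ with Lorentz factor $\gamma>1$ applies to the spin the Wigner rotation \cite{Wigner,GA,CD}
\begin{equation}\label{eq:D}
D(\Omega,\varphi)=e^{-i\varphi S_z}e^{i\Omega S_y}e^{i\varphi S_z}.
\end{equation}
Here $(\theta,\varphi)$ are the spherical angles of the momentum $\mathbf p$, and
\begin{equation}\label{eq:angle}
\frac{\Omega}{2}=\arg\left(1+ue^{i\theta}\right),\quad
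u=\sqrt{\frac{\gamma-1}{\gamma+1}\,\frac{E-m}{E+m}}.
\end{equation}
We denote the map $\rho\mapsto D\rho D^\dagger$ by $\mathcal R_{\Omega,\varphi}$.

Alice prepares the states $\rho\otimes\ketbra{\psi}{\psi}$, where the spin state $\rho$ is arbitrary and the normalized wavefunction $\psi(p)$ is fixed. A product form is forced if the full state is to depend affinely on $\rho$ \cite{Pechukas,JSS}. Bob, in the boosted frame, traces out the momentum and obtains
\begin{equation}\label{eq:channel}
\Phi_\psi(\rho)=\int d\mu(p)\,|\psi(p)|^2\,\mathcal R_{\Omega,\varphi}(\rho),
\end{equation}
with $d\mu(p)=d^3\mathbf p/[(2\pi)^32E]$. Only the momentum density enters, so mixed momentum states give no further channels. We write $\av{\cdot}$ for the average over $|\psi|^2d\mu$, and
\begin{equation}
\mathcal T_\psi=\{\Phi_\psi(\rho):\rho\text{ a spin state}\}
\end{equation}
for the set of all of Bob's states.

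The convenient variable is $x=-\cos\Omega$. By Eq.~\eqref{eq:angle},
\begin{equation}\label{eq:x}
\frac{1+x}{2}=\sin^2\frac{\Omega}{2}=\frac{u^2\sin^2\theta}{1+u^2+2u\cos\theta}.
\end{equation}
For fixed $u\in(0,1)$, this expression takes every value in $[0,u^2]$, each for at most two angles $\theta$. The maximum is at $\cos\theta=-u$. In particular, any single value of $x$ has probability zero.

We allow for an energy bound $E_0\in(m,\infty]$ and call $\psi$ admissible if it vanishes for $E\geq E_0$. The momenta with $E<E_0$ produce exactly the values $-1\leq x<x_{\max}$, where
\begin{equation}\label{eq:xmax}
x_{\max}=2\,\frac{\gamma-1}{\gamma+1}\,\frac{E_0-m}{E_0+m}-1 .
\end{equation}
For $E_0=\infty$ this is $(\gamma-3)/(\gamma+1)$.

We need some standard properties of the rotation matrices \cite{VMK}. Their entries are $D_{a'a}=e^{-i(a'-a)\varphi}d^s_{a'a}(\Omega)$, and they obey
\begin{equation}\label{eq:persym}
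D_{a'a}=D_{-a,-a'} .
\end{equation}
Put $t=\cos^2(\Omega/2)=(1-x)/2$, $q=|a'-a|$, $\nu=|a'+a|$ and $B_a=\binom{2s}{s+a}$. Then
\begin{equation}\label{eq:smalld}
d^s_{a'a}=\pm\sqrt{B_aB_{a'}}\,(1-t)^{q/2}\,t^{\nu/2}\,\pi_{q,\nu}(t).
\end{equation}
The sign depends only on $a'-a$, and $\pi_{q,\nu}$ is the monic orthogonal polynomial of degree $s-(q+\nu)/2$ for the weight $(1-t)^qt^\nu$ on $[0,1]$. The normalization is $\int_0^1(d^s_{a'a})^2dt=1/(2s+1)$.

Averaging $\mathcal R_{\Omega,\varphi}$ over $\varphi$ leaves only the products $d^s_{a'a}d^s_{b'b}$ with $a'-a=b'-b$. In such a product, $|a'+a|$ and $|b'+b|$ are integers of equal parity. By Eq.~\eqref{eq:smalld}, the azimuthal average of $\mathcal R_{\Omega,\varphi}$ is therefore a polynomial in $x$ of degree at most $2s$.

\paragraph{Spekkens contextuality for spin-$s$ states}
A channel is called measure-and-prepare, or entanglement breaking \cite{HSR}, if
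\begin{equation}\label{eq:mp}
\Phi(\rho)=\sum_\lambda\Tr(\rho F_\lambda)\,\sigma_\lambda
\end{equation}
for a POVM $\{F_\lambda\}_\lambda$ and states $\sigma_\lambda$. These channels form a compact convex set, which is not enlarged by allowing a continuous label $\lambda$. Their link with contextuality is due to Marvian \cite{Marvian}. We state it in the form that we need.

\begin{theorem}\label{th:marvian}
If the set of all output states of a channel $\Phi$ is non-contextual, then $\Phi$ is measure-and-prepare. The converse holds whenever $\Phi$ is invertible as a linear map.
\end{theorem}
\begin{proof}
Since Eq.~\eqref{eq:def} holds for all POVMs, it says that $\tau=\sum_\lambda\Tr(\tau G_\lambda)\sigma_\lambda$. Setting $\tau=\Phi(\rho)$ gives Eq.~\eqref{eq:mp} with $F_\lambda=\Phi^\dagger(G_\lambda)$. These operators form a POVM, because $\Tr(\rho F_\lambda)$ is a probability distribution for every state $\rho$. For the converse, take $G_\lambda=(\Phi^\dagger)^{-1}(F_\lambda)$.
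\end{proof}

The identity channel is not measure-and-prepare, so Alice's spin theory is always contextual. To study Bob's, we single out the channel in which $x$ and $\varphi$ are uniformly distributed,
\begin{equation}\label{eq:star}
\Phi_*=\int_{-1}^{1}\frac{dx}{2}\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\mathcal R_{\Omega,\varphi}.
\end{equation}
Its definition involves Wigner angles up to $\pi$, but we will see that a finite boost can reproduce it exactly. We decompose it using vectors with random phases, a familiar device in separability proofs (see, e.g., Ref.~\cite{NR}). The key step is the choice of their distribution.

\begin{theorem}\label{th:star}
The channel $\Phi_*$ is measure-and-prepare for every spin $s$.
\end{theorem}
\begin{proof}
We first compute $\bra{a'}\Phi_*(\ketbra{a}{b})\ket{b'}$. It vanishes unless $a'-a=b'-b$, and it then equals $\int_0^1d^s_{a'a}d^s_{b'b}\,dt$. By Hermitian conjugation we may assume that $\nu=|a+a'|$ is at least $\nu'=|b+b'|$. According to Eq.~\eqref{eq:smalld}, the integrand is $\sqrt{B_aB_{a'}B_bB_{b'}}$ times
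\begin{equation}
(1-t)^q\,t^{\nu'}\,\pi_{q,\nu'}(t)\left[t^{(\nu-\nu')/2}\pi_{q,\nu}(t)\right].
\end{equation}
The bracket is a monic polynomial of the same degree as $\pi_{q,\nu'}$. By orthogonality, we can replace it by $\pi_{q,\nu'}$ under the integral. The normalization of $d^s_{b'b}$ then gives
\begin{equation}\label{eq:elements}
\bra{a'}\Phi_*(\ketbra{a}{b})\ket{b'}
=\frac{\delta_{a'-a,\,b'-b}}{2s+1}\sqrt{\frac{B_aB_{a'}}{B_bB_{b'}}}
\end{equation}
for $\nu\geq\nu'$.

Binomial coefficients are strictly log-concave, so
\begin{equation}
\kappa_c=\frac12\ln\frac{B_c^2}{B_{c-1}B_{c+1}}>0
\end{equation}
for $c=-s+1,\dots,s-1$. (For $s=1/2$ there is no such $c$.) Let $\xi_c$ be Cauchy random variables with $\mathbb E\,e^{iy\xi_c}=e^{-\kappa_c|y|}$, and let $\omega$ be uniform on $[0,2\pi)$, all independent. With $(y)_+=\max(y,0)$, define
\begin{equation}
\begin{gathered}
\chi_a=a\omega+\sum_c(a-c)_+\,\xi_c,\\
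\ket{v}=\sum_a\frac{e^{i\chi_a}\ket{a}}{\sqrt{2s+1}},\qquad
\ket{\tilde v}=\sum_a\frac{e^{-i\chi_{-a}}\ket{a}}{\sqrt{2s+1}}.
\end{gathered}
\end{equation}
The average over $\omega$ gives $(2s+1)\,\mathbb E\ketbra{v}{v}=I$. Hence
\begin{equation}
\Psi(\rho)=(2s+1)\,\mathbb E\Big[\bra{v}\rho\ket{v}\,\ketbra{\tilde v}{\tilde v}\Big]
\end{equation}
is a measure-and-prepare channel, with matrix elements
\begin{equation}\label{eq:psi}
\bra{a'}\Psi(\ketbra{a}{b})\ket{b'}
=\frac{\mathbb E\,e^{i(\chi_b+\chi_{-b'}-\chi_a-\chi_{-a'})}}{2s+1}.
\end{equation}
Averaging over $\omega$ imposes $a'-a=b'-b$. The coefficient of $i\xi_c$ in the exponent is
\begin{equation}
\begin{split}
y_c={}&(b-c)_++(-b'-c)_+\\
&-(a-c)_+-(-a'-c)_+ .
\end{split}
\end{equation}
The pairs $(a,-a')$ and $(b,-b')$ have the same midpoint, and for $\nu\geq\nu'$ the first is at least as wide as the second. Since $(\cdot)_+$ is convex, $y_c\leq0$ for every $c$. The expectation in Eq.~\eqref{eq:psi} is therefore
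\begin{equation}\label{eq:K}
e^{\sum_c\kappa_cy_c}=e^{K(b)+K(-b')-K(a)-K(-a')},
\end{equation}
where $K(a)=\sum_c\kappa_c(a-c)_+$. The functions $K(a)$ and $-\frac12\ln B_a$ have the same second differences, namely $\kappa_c$. They thus differ by an affine function of $a$, which cancels in Eq.~\eqref{eq:K}. Using $B_{-a}=B_a$, we find that Eq.~\eqref{eq:psi} coincides with Eq.~\eqref{eq:elements}, so $\Psi=\Phi_*$.
\end{proof}

To treat all spins together, let $n=\lceil s\rceil$, and let $\epsilon=0$ for half-integer $s$ and $\epsilon=1$ for integer $s$. Then
\begin{equation}
2n+\epsilon=2s+1 .
\end{equation}
Write $Q_j=P_j^{(0,\epsilon)}$ for the Jacobi polynomials, which are orthogonal for the weight $(1+x)^\epsilon$ on $[-1,1]$. The number $x_s$ in Eq.~\eqref{eq:main} is the largest zero of $Q_n$.

\begin{theorem}\label{th:main}
Fix $s\geq1/2$, $\gamma>1$ and $E_0\in(m,\infty]$.

(i) If $x_{\max}\leq x_s$, then for every admissible $\psi$ the channel $\Phi_\psi$ is not measure-and-prepare, and $\mathcal T_\psi$ is contextual.

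(ii) If $x_{\max}>x_s$, then there is a non-empty set of wavefunctions, $L^2$-open among the admissible ones, for which $\Phi_\psi$ is invertible and $\mathcal T_\psi$ is non-contextual.

For $E_0=\infty$, the condition $x_{\max}>x_s$ is Eq.~\eqref{eq:main}.
\end{theorem}

Part (i) combines two known tools. The matrix $A$ below is of the kind used to study diagonal symmetric states \cite{Yu,Tura}. The polynomial $g$ is of the kind used in linear programming bounds for codes and designs \cite{FL}.

\begin{proof}[Proof of (i)]
Consider the matrix
\begin{equation}\label{eq:A}
A_{ab}=\bra{-b}\Phi_\psi(\ketbra{a}{b})\ket{-a}.
\end{equation}
If $\Phi_\psi$ has the form \eqref{eq:mp}, then
\begin{equation}
A_{ab}=\sum_\lambda\bra{b}F_\lambda\ket{a}\bra{-b}\sigma_\lambda\ket{-a}.
\end{equation}
Each term is an entrywise product of positive semi-definite matrices, so $A\succeq0$. In view of Theorem~\ref{th:marvian}, it suffices to show that $A\succeq0$ is impossible when $x_{\max}\leq x_s$.

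Suppose that $A\succeq0$. The symmetry \eqref{eq:persym} turns the entries of $A$ into transition probabilities,
\begin{equation}\label{eq:Aprob}
A_{ab}=\av{D_{-b,a}D^*_{-a,b}}=\av{|D_{-b,a}|^2}.
\end{equation}
For $l=0,\dots,2s$, let $T_l=\sum_ar_a\ketbra{a}{a}$ be the irreducible tensor operator of rank $l$ and component $0$, with $r_a$ real and $\Tr T_l^2=1$. It satisfies $r_{-a}=(-1)^lr_a$ and $\Tr(T_lDT_lD^\dagger)=P_l(\cos\Omega)$ \cite{VMK}. Hence
\begin{equation}\label{eq:moments}
\begin{split}
0\leq\sum_{a,b}r_aA_{ab}r_b&=(-1)^l\av{P_l(\cos\Omega)}\\
&=\av{P_l(x)}
\end{split}
\end{equation}
for all $l\leq2s$.

We now show that the polynomial
\begin{equation}
g(x)=\left(\frac{1+x}{2}\right)^{\epsilon}\frac{Q_n(x)^2}{x-x_s},
\end{equation}
which has degree $2s$, is a non-negative combination of Legendre polynomials. The zeros of $Q_j$ with $j<n$ lie below $x_s$, so $Q_j(x_s)>0$. The Christoffel-Darboux formula \cite{Szego} then gives
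\begin{equation}
\frac{Q_n(x)}{x-x_s}=\sum_{j=0}^{n-1}c_jQ_j(x),\qquad c_j>0 .
\end{equation}
Put $h=\epsilon/2$. At the angle $\arccos x$, both $d^{\,j+h}_{h,h}$ and $d^{\,j+h}_{-h,-h}$ equal $[(1+x)/2]^{h}Q_j(x)$. The Clebsch-Gordan series for $d^{\,n+h}_{h,h}\,d^{\,j+h}_{-h,-h}$ therefore reads
\begin{equation}
\left(\frac{1+x}{2}\right)^{\epsilon}Q_nQ_j
=\sum_l\left(C^{l,0}_{n+h,h;\,j+h,-h}\right)^2P_l ,
\end{equation}
with $l\leq n+j+\epsilon\leq2s$. This proves the claim, and Eq.~\eqref{eq:moments} yields $\av{g(x)}\geq0$.

On the other hand, $x<x_{\max}\leq x_s$ for every momentum in the packet. Thus $g(x)<0$ except at finitely many values of $x$, which have probability zero. This gives $\av{g(x)}<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $V$ be the real affine span of the maps $\mathcal R_{\Omega,\varphi}$ with $0\leq\Omega\leq\pi$. Interiors are taken relative to this finite-dimensional space. Let $\mathcal C\subset V$ be the set of channels $\Phi_\psi$ with $\psi$ admissible. It is convex, because the densities $|\psi|^2$ can be mixed. Let $\mathcal M$ be the convex set of measure-and-prepare channels in $V$.

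\emph{Step 1: $\Phi_*$ is an interior point of $\mathcal C$.} If it is not, a separating or supporting hyperplane gives a non-constant affine function $f$ on $V$ with $f(\Phi_*)=0$ and $f\geq0$ on $\mathcal C$. Concentrating the packet near one momentum shows that $f(\mathcal R_{\Omega,\varphi})\geq0$ whenever $x<x_{\max}$. The azimuthal average
\begin{equation}
\bar f(x)=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,f(\mathcal R_{\Omega,\varphi})
\end{equation}
is a polynomial of degree at most $2s$. It is non-negative on $[-1,x_{\max})$, and $\int_{-1}^1\bar f\,dx=2f(\Phi_*)=0$.

We evaluate this integral with the Gauss rule for $\epsilon=0$ and the Gauss-Radau rule for $\epsilon=1$ \cite{Gautschi}. The rule has positive weights and is exact up to degree $2n-1+\epsilon=2s$. Its nodes are the $n$ zeros of $Q_n$, together with $-1$ if $\epsilon=1$. As $x_s<x_{\max}$, the polynomial $\bar f$ is non-negative at every node, and so it must vanish at all of them. The zeros of $Q_n$ lie in the open interval $(-1,x_{\max})$, so they are at least double zeros of $\bar f$. This makes $2n+\epsilon=2s+1$ zeros counted with multiplicity, and hence $\bar f=0$.

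It follows that $f(\mathcal R_{\Omega,\varphi})=0$ whenever $x<x_{\max}$. By analyticity the same holds for all $\Omega$ and $\varphi$. Then $f$ vanishes on $V$, a contradiction.

\emph{Step 2: $\mathcal M$ has an interior point.} As elements of $SU(2)$, the rotations \eqref{eq:D} are $w_0I+iw_1X+iw_2Y$, where $X,Y,Z$ are the Pauli matrices and $w$ is a point of the unit sphere $S^2$. The points $w$ and $-w$ define the same channel $\mathcal R_w$, and every $\mathcal R_w$ lies in $V$. A great circle of this sphere is a great circle of $SU(2)\cong S^3$, that is, a coset of a one-parameter subgroup. The average of $\mathcal R_w$ over it is thus a complete dephasing in the eigenbasis of one spin component, followed by a rotation. This average belongs to $\mathcal M$.

Let an affine function $f$ vanish on $\mathcal M$. Then $w\mapsto f(\mathcal R_w)$ is a smooth even function on $S^2$ whose integral over every great circle is zero. By Funk's theorem \cite{Funk}, such a function vanishes identically, so $f=0$ on $V$. Hence $\mathcal M$ affinely spans $V$ and, being convex, has an interior point $\Phi_0$.

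\emph{Step 3: conclusion.} By Theorem~\ref{th:star}, $\Phi_*\in\mathcal M$. Thus $(1-\delta)\Phi_*+\delta\Phi_0$ is interior to $\mathcal M$ for $0<\delta\leq1$. By Step 1 it is also interior to $\mathcal C$ for small $\delta$, so $\mathcal C\cap\mathcal M$ has non-empty interior. The determinant is a polynomial on $V$ which is non-zero at the identity channel. The invertible maps are therefore open and dense in $V$, and $\mathcal C\cap\mathcal M$ contains a non-empty open set $\mathcal O$ of invertible channels.

The map $\psi\mapsto\Phi_\psi$ is continuous, because $\||\psi|^2-|\psi'|^2\|_1\leq2\|\psi-\psi'\|_2$. The preimage of $\mathcal O$ is thus open and non-empty. By Theorem~\ref{th:marvian}, $\mathcal T_\psi$ is non-contextual for each $\psi$ in it.
\end{proof}

For $s=\frac12,1,\frac32,2$ one has $x_s=0,\frac13,\frac1{\sqrt3},\frac{1+\sqrt6}{5}$, so that
\begin{equation}
\begin{aligned}
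\gamma_{1/2}&=3, & \gamma_1&=5,\\
\gamma_{3/2}&=5+2\sqrt3,\quad & \gamma_2&=7+2\sqrt6 .
\end{aligned}
\end{equation}
For a qubit, the critical speed is $2\sqrt2/3\approx0.943$ times the speed of light. For large spin, $n\arccos x_s$ tends to the first zero $j_0\approx2.405$ of the Bessel function $J_0$ \cite{Szego}, which gives
\begin{equation}
\gamma_s\sim\frac{8s^2}{j_0^2}.
\end{equation}
At any given speed, all sufficiently large spins thus remain contextual, whatever the packet. Moreover, Eq.~\eqref{eq:xmax} is symmetric in $\gamma$ and $E_0/m$, so a complete loss also requires energies above $m\gamma_s$ in the packet.

The invertibility in part (ii) has a direct meaning. Two mixtures of preparations are indistinguishable for Bob if and only if they are indistinguishable for Alice. Both observers impose the same constraints on a hidden-variable model, and only Bob's statistics can satisfy them.

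In case (i), finitely many preparations suffice to exhibit contextuality. Since the measure-and-prepare channels form a closed set, $\Phi_\psi\circ\mathcal N$ is not one of them if $\mathcal N$ adds sufficiently little white noise. The output states of $\mathcal N$ lie in the convex hull of finitely many states $\rho_i$. A non-contextual model for the $\Phi_\psi(\rho_i)$ would extend to their convex hull, contradicting Theorem~\ref{th:marvian}.

Theorem~\ref{th:main} also settles the case of several distinguishable particles with spins $s_i$, even if their momenta are entangled. The critical Lorentz factor for the joint spin theory is $\max_i\gamma_{s_i}$. Indeed, suppose that the joint channel is measure-and-prepare. Fixing the inputs and discarding the outputs of all spins but one leaves a measure-and-prepare channel of the form \eqref{eq:channel}, built from the marginal momentum density. Hence $\gamma>\gamma_{s_i}$ for each $i$. Conversely, a product of wavefunctions from part (ii) gives a tensor product of invertible measure-and-prepare channels, which is again of this type.

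We next consider symmetric packets, which include the centred Gaussians of Ref.~\cite{HCD}. The following statement extends to all spins the observation of Ref.~\cite{Churilov} recalled in the introduction.

\begin{theorem}\label{th:sym}
If $|\psi(-\mathbf p)|=|\psi(\mathbf p)|$, then $\mathcal T_\psi$ is contextual for every spin and every boost.
\end{theorem}
\begin{proof}
Since $u<1$, Eq.~\eqref{eq:angle} gives $0\leq\Omega<\theta$ for $0<\theta<\pi$. Thus $\av{P_1(x)}=-\av{\cos\Omega}<-\av{\cos\theta}=0$. This violates Eq.~\eqref{eq:moments}, which holds whenever $\Phi_\psi$ is measure-and-prepare. Theorem~\ref{th:marvian} completes the proof.
\end{proof}

Theorem 3 of Ref.~\cite{CD} asserts more, namely that spherical symmetry makes the contextuality of sets of qubit states Lorentz invariant. This does not hold for arbitrary sets. Take $s=1/2$, $\gamma=5$, and any spherically symmetric $\psi$ supported in $E\geq5m$, so that $u^2\geq4/9$. Pairing $\theta$ with $\pi-\theta$ in Eq.~\eqref{eq:x} gives
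\begin{equation}
\Delta:=\av{\sin^2\frac\Omega2}\geq\frac23\av{\frac{u^2}{1+u^2}}\geq\frac{8}{39}>\frac15 ,
\end{equation}
while $\Delta<1/2$ by the preceding proof. The channel multiplies $X$ and $Y$ by $\eta_\perp=1-\Delta$, and $Z$ by $\eta_z=1-2\Delta$ \cite{HCD}. Here $0<\eta_\perp<4/5$ and $0<\eta_z<3/5$.

The BB84 states, which are contextual at rest \cite{CD}, become $(I\pm\eta_\perp X)/2$ and $(I\pm\eta_zZ)/2$. For $j,k=\pm1$, define
\begin{equation}
\begin{aligned}
G_{jk}&=\tfrac14\left(I+jX/\eta_\perp+kZ/\eta_z\right),\\
\sigma_{jk}&=\tfrac12\left(I+j\eta_\perp X+k\eta_zZ\right).
\end{aligned}
\end{equation}
The $\sigma_{jk}$ are states, because $\eta_\perp^2+\eta_z^2<1$. Each boosted state $\tau$ has $\Tr(\tau G_{jk})=1/2$ for two of the labels and $0$ for the other two, and it is the average of the two corresponding $\sigma_{jk}$. The boosted set therefore satisfies Eq.~\eqref{eq:def}. The argument of Ref.~\cite{CD} identifies contextuality with linear dependence, which is valid for pure states but not for the mixed states seen by Bob.

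\paragraph{A threshold in state discrimination}
Suppose that Alice sends one of the $2s+1$ states $\ket a$ with equal probabilities. An observer at rest identifies it with certainty. Bob's best probability of success with spin measurements is
\begin{equation}
P_{\text{success}}=\max_{\{M_a\}}\frac{1}{2s+1}\sum_a\Tr\left[\Phi_\psi(\ketbra{a}{a})M_a\right].
\end{equation}
It equals the value $1/(2s+1)$ of a blind guess exactly when all the boosted states coincide.

\begin{theorem}\label{th:disc}
There is an admissible $\psi$ with $P_{\mathrm{success}}=1/(2s+1)$ if and only if $x_{\max}>x_s$.
\end{theorem}
\begin{proof}
If $x_{\max}>x_s$, Step 1 above provides a $\psi$ with $\Phi_\psi=\Phi_*$. By Eq.~\eqref{eq:elements}, $\Phi_*(\ketbra{a}{a})=I/(2s+1)$ for every $a$. Conversely, if the boosted states coincide, they equal $I/(2s+1)$, because $\Phi_\psi(I)=I$. By Eq.~\eqref{eq:Aprob}, all entries of $A$ then equal $1/(2s+1)$, so $A\succeq0$. We have shown that this is impossible for $x_{\max}\leq x_s$.
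\end{proof}

There is also a consequence for key distribution. For the packets of Theorem~\ref{th:main}(ii), an eavesdropper who measures the spin with $\{F_\lambda\}_\lambda$ and gives Bob the state $\sigma_\lambda$ reproduces all of his spin statistics. If the observed noise is attributed to an eavesdropper, as is customary, no secret key can be certified from these statistics \cite{CLL}, whichever spin states Alice sends. At or below the threshold, no such attack reproduces the channel. These statements assume that Bob ignores the momentum. With access to it, he can undo the Wigner rotation.

\paragraph{Conclusions}
We have found the exact Lorentz factor beyond which a boost can make all states and measurements of a massive spin non-contextual, when the states share one wavefunction. The frame dependence found in Ref.~\cite{CD} for four qubit states thus extends to the full state space, to every spin and to any number of distinguishable particles. It requires no change in the operational equivalences and no fine-tuning of the packet. The same threshold governs the complete loss of distinguishability of the spin eigenstates along the boost axis.

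The values of $\gamma_s$ refer to the canonical spin, and other relativistic spin observables may lead to other values. Our proof obtains the required wavefunctions by convexity, and it would be useful to have simple families in closed form. Two further questions remain open. The first is the critical speed for the full state space when each spin state may carry its own wavefunction. The second concerns entanglement. The matrix $A$ is a principal submatrix of the partially transposed Choi matrix of $\Phi_\psi$, so the latter has a negative eigenvalue whenever $\gamma\leq\gamma_s$. We do not know whether the surviving entanglement is always distillable for $s\geq1$.

\end{document}
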